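\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum loop algebra at roots of unity]
{Dimensions of irreducible representations\\[0.2em]
of the quantum loop algebra of $\gl_n$\\[0.2em] at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-dimensional irreducible representations of the non-restricted
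quantum loop algebra of $\gl_n$ at an odd root of unity have central
characters given by matrix polynomials. Their dimensions were found by
Tarasov for generic characters. We treat arbitrary characters and show
that the dimension of every such representation equals, up to an
explicit factor, the dimension of an explicit irreducible
representation of the finite type quantum group for $\gl_N$. We also
find the least dimension for each central character and prove that it
divides all the others.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a primitive root of unity of odd order $\ell>1$.
Finite-dimensional representations of the non-restricted quantum loop
algebras at $q$ were studied by Beck and Kac~\cite{bk}, who found all
central characters and described the representations with diagonal
central characters by highest weights. For the restricted
specialization see Chari and Pressley~\cite{cp} and Frenkel and
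Mukhin~\cite{fm}. In type $A$, Tarasov~\cite{t} encoded the central
character in an $n\times n$ matrix polynomial $Z(z)$. He proved that
the irreducible representations have dimension $\ell^{\,dn(n-1)/2}$ if
$Z(z)$ is a generic polynomial of degree $d$. The case $d=1$ is that
of the quantum group $\U_q(\gl_n)$. Here much more is known about
special characters, including the divisibility of dimensions
conjectured by De Concini, Kac and Procesi~\cite{dkp}; see
Kremnizer~\cite{k} and Sevostyanov~\cite{s}, and see \cite{cs} for
representations of the least possible dimension.

We will reduce the dimension problem for all $d$ and all $Z(z)$ to the
case $d=1$. Let $f_1\mid\dots\mid f_n$ be the invariant factors of
$Z(z)$. The irreducible representations $V(Z,\la)$ with this central
character are labelled by the tuples $\la=(\la_1,\dots,\la_n)$ of monic
polynomials such that $\prod_{s=1}^{\ell}\la_i(q^{2s}u)=f_i(u^{\ell})$.
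Put $N=nd$. Using the $N$ roots of the $\la_i$ as a highest weight, we
define an irreducible quotient $M(\la)$ of a baby Verma module over
$\U_q(\gl_N)$. Our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{main}
\dim V(Z,\la)=\ell^{-N(N-n)/2}\,\dim M(\la).
\end{equation}
Along the way we show that the least of these dimensions, for a given
$Z(z)$, is $\ell^{\,e}$ with
\begin{equation}\label{e}
e=\frac12\sum_{i<j}(\deg f_j-\deg f_i),
\end{equation}
and that it divides all the others. For $d=1$ the number $e$ is half
the dimension of the conjugacy class attached to the central
character, as in \cite{dkp}. We consider only $\gl_n$ and odd $\ell$,
and we do not evaluate $\dim M(\la)$ in closed form for general $\la$.

Formula \eqref{main} is a counterpart at roots of unity of the
relation between truncated Yangians and finite $W$-algebras found by
Ragoucy and Sorba~\cite{rs} and Brundan and Kleshchev~\cite{brk}; for
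positive characteristic see Goodwin and Topley~\cite{gt}. We pass from
$\gl_N$ to $\gl_n$ one row at a time by the quantum Sylvester
theorem~\cite{hm}. Each step is analyzed by the Gelfand--Tsetlin method
of Tarasov~\cite{t} and Nazarov and Tarasov~\cite{nt}, in which the
off-diagonal entries are evaluated at the zeros of a diagonal entry and
then recovered by interpolation. The moves of
Section~\ref{sec:tens} are an algebraic substitute for the quantum
coadjoint action of \cite{dkp}. The parametrization in
Section~\ref{sec:par} is auxiliary and we claim no novelty for it. It
is proved here in the form needed for \eqref{main}.

\section{Quantum loop algebra and monodromy matrices}

We follow the conventions of \cite{hm} and set
\begin{multline*}
R(u,v)=(u-v)\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q^{-1}u-qv)\sum_iE_{ii}\ot E_{ii}\\
+(q^{-1}-q)\sum_{i\ne j}(u\,\de_{i>j}+v\,\de_{i<j})\,E_{ij}\ot E_{ji}.
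\end{multline*}
The {\it quantum loop algebra\/} $\U_q(\widehat\gl_n)$ is generated by
the coefficients of two $n\times n$ matrices $L^{\pm}(u)$ of power
series in $u^{\pm1}$. The matrix $L^+(0)$ is upper triangular,
$L^-(\infty)$ is lower triangular, their diagonal entries are mutually
inverse, and
\[
R(u,v)\,L^a_1(u)\,L^b_2(v)=L^b_2(v)\,L^a_1(u)\,R(u,v),
\qquad a,b\in\{+,-\}.
\]
Multiplication of $L^{\pm}(u)$ by scalar series with mutually inverse
constant terms is an automorphism. A representation is {\it polynomial
of degree $d$\/} if $L^+(u)=u^dL^-(u)$ in it.

\begin{lemma}\label{lem:pol}
Every finite-dimensional irreducible representation $V$ of
$\U_q(\widehat\gl_n)$ becomes polynomial after such an automorphism.
\end{lemma}

\begin{proof}
The equations $R(u,v)X_1(u)L^{\pm}_2(v)=L^{\pm}_2(v)X_1(u)R(u,v)$ form
a linear system over $\CC[u]$ for an element $X(u)$ of
$\End(\CC^n\ot V)$. It has the solution $L^+(u)$ and hence a nonzero
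polynomial solution. Let $L$ be either of $L^{\pm}$. Since $R(v,v)$ is
proportional to the flip, putting $u=v$ gives
$L_2^{-1}X_2=X_1L_1^{-1}$. Therefore $X(u)=Y(u)L(u)$ for a series
$Y(u)$ with coefficients in $\End V$. Substituting this into the
equations, we see that $Y(u)$ commutes with $L^{\pm}(v)$, so it is a
scalar. Thus $L^+(u)$ and $L^-(u)$ are scalar multiples of $X(u)$. It
remains to multiply $X(u)$ by a monomial so that $X(0)\ne0$ and the
diagonal entries of its lowest and highest coefficients are mutually
inverse.
\end{proof}

We need a wider class of objects. By a {\it module\/} of size $n$ we
mean a finite-dimensional vector space $V$ with a matrix
$T(u)=[t_{ij}(u)]$ of Laurent polynomials
$t_{ij}(u)=\sum_rt^{(r)}_{ij}u^r$, where $t^{(r)}_{ij}\in\End V$, such
that $R(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u,v)$. Explicitly,
\begin{multline}\label{rtt}
(q^{-\de_{ij}}u-q^{\de_{ij}}v)\,t_{ia}(u)\,t_{jb}(v)
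+(q^{-1}-q)(u\,\de_{i>j}+v\,\de_{i<j})\,t_{ja}(u)\,t_{ib}(v)\\
=(q^{-\de_{ab}}u-q^{\de_{ab}}v)\,t_{jb}(v)\,t_{ia}(u)
+(q^{-1}-q)(u\,\de_{a<b}+v\,\de_{a>b})\,t_{ja}(v)\,t_{ib}(u).
\end{multline}
No triangularity is assumed. A square submatrix of $T(u)$ defines a
module of smaller size. The matrix of a tensor product is the product
of the matrices of the factors.

Recall that the quantum determinant is central and multiplicative in
tensor products, and that $T(u)$ is invertible over $\CC(u)$ if the
quantum determinant is. For $i<k$ and $j<l$ the quantum minors
\[
t^{ik}_{jl}(u)=t_{kl}(q^{-2}u)\,t_{ij}(u)-q\,t_{kj}(q^{-2}u)\,t_{il}(u)
\]
act in a tensor product by
$\sum_{a<b}t^{ik}_{ab}(u)\ot t^{ab}_{jl}(u)$.

Put $z=u^{\ell}$ and $\La=\CC[z,z^{-1}]$. If $x(u)$ is a Laurent
polynomial with commuting coefficients, then
$\av{x}=\prod_{s=1}^{\ell}x(q^{2s}u)$ is a Laurent polynomial in $z$.
We use three results of Tarasov \cite[Lemmas~1.4, 1.5 and 2.1]{t},
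whose $R$-matrix is ours for $\omega=q^2$ and $\omega_{ij}=q$, up to a
scalar and the inversion of the spectral parameter:
\begin{itemize}
\item the coefficients of $\av{t_{ij}}$ are central;
\item the matrix $\av T=[\av{t_{ij}}]$ is multiplicative in tensor
products;
\item $\av{t^{ik}_{jl}}=\av{t_{ij}}\av{t_{kl}}-\av{t_{kj}}\av{t_{il}}$.
\end{itemize}
A module has {\it average\/} $Z$ if $\av T$ acts as the scalar matrix
$Z$ over $\La$. Every irreducible module has an average.

Let $\Ac_m$ be the algebra with generators $t^{(r)}_{ia}$,
$|r|\leqslant m$, and relations \eqref{rtt}. The {\it level\/} of
$t^{(r)}_{ia}$ is the number $nr+a-i$.

\begin{lemma}\label{lem:pbw}
Let $x=t^{(r)}_{ia}$ and $y=t^{(s)}_{jb}$ have levels $p\geqslant p'$.
Then $q^{-\de_{ij}}xy-q^{-\de_{ab}}yx$ is a linear combination of
products of two generators of levels $p+k$ and $p'-k$ with $k>0$.
For any ordering of the generators, the ordered monomials span
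$\Ac_m$. Those with all exponents less than $\ell$ span $\Ac_m$ over
the algebra generated by the coefficients of $\av T$.
\end{lemma}

\begin{proof}
For the first claim, divide \eqref{rtt} by $u-v$, expand in powers of
$v/u$ and take the coefficient of $u^rv^s$. Next, assign to a monomial
the sum of the squares of the levels of its factors. This number is
bounded on monomials of a given length, and it is strictly larger for
the correction terms. The coefficient of $z^r$ in $\av{t_{ia}}$ is
$(t^{(r)}_{ia})^{\ell}$ plus monomials for which the number is again
strictly larger. The remaining claims follow by induction on the length
and descending induction on this number.
\end{proof}

Divide $\{1,\dots,n\}$ into consecutive blocks, and let $S(V)$ be the
subspace of $V$ killed by all entries of $T(u)$ above the diagonal
blocks. By \eqref{rtt}, the diagonal blocks preserve $S(V)$, and
different blocks commute on it. Also $S(V)\ot S(V')\subset S(V\ot V')$,
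and each diagonal block acts on $S(V)\ot S(V')$ as the product of the
corresponding blocks. A {\it highest vector\/} of weight
$\la=(\la_1,\dots,\la_n)$ is a vector $\xi\ne0$ with $t_{ij}(u)\xi=0$
for $i<j$ and $t_{ii}(u)\xi=\la_i(u)\xi$. Weights multiply
componentwise in tensor products. The next lemma is a version of
\cite[Theorem~6.3]{bk} without conditions at $0$ and $\infty$.

\begin{lemma}\label{lem:hw}
For every tuple $\la$ of nonzero Laurent polynomials there is a unique
irreducible module $L(\la)$ with a highest vector of weight $\la$ and
average $\diag(\av{\la_1},\dots,\av{\la_n})$. These modules are
pairwise non-isomorphic and exhaust the irreducible modules with
nonsingular diagonal averages.
\end{lemma}

\begin{proof}
Set $\deg t^{(r)}_{ia}=a-i$. The quotient of $\Ac_m$ by a diagonal
value of $\av T$ is a finite-dimensional graded algebra, so each of its
irreducible modules can be graded \cite{gg}. The top component is
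killed by the entries above the diagonal and therefore contains a
highest vector $\xi$. By Lemma~\ref{lem:pbw} this component is
$\CC\xi$, and the other components are spanned by the images of the
entries below the diagonal. The same lemma shows that every highest
vector has a nonzero top component, so its weight $\la$ is unique. Let
$\varphi_\la(x)$ be the coefficient of $\xi$ in $x\xi$. It is
determined by $\la$, and it determines the module, because $x\xi=0$ if
and only if $\varphi_\la(\Ac_mx)=0$.

For existence, tensor products reduce us to weights
$\la_i=a_i+b_iu$. If all $a_ib_i\ne0$, such a weight occurs in an
evaluation Verma module over $\U_q(\gl_n)$ multiplied by a constant
diagonal matrix. The corresponding functional satisfies
$\varphi_\la(1)=1$ and
\[
\varphi_\la(x\,t_{ij}(u))=\varphi_\la(t_{ji}(u)\,x)=0\quad(i<j),\qquad
\varphi_\la(x\,t_{ii}(u))=\la_i(u)\,\varphi_\la(x).
\]
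By Lemma~\ref{lem:pbw}, $\varphi_\la(x)$ is a polynomial in the $a_i$
and $b_i$, so such a functional exists for all values of these
parameters. The quotient of $\Ac_1$ by
$\{x\mid\varphi_\la(\Ac_1x)=0\}$ is generated by a highest vector of
weight $\la$. It has the required average, since $\av T$ is central.
Hence it is finite-dimensional, and we take an irreducible quotient.
\end{proof}

\section{Parametrization of irreducible modules}\label{sec:par}

Set $G=\GL_n(\La)$. By \eqref{rtt}, the constant diagonal matrices and
the matrices $\Pi(u)^{\pm1}$, where
$\Pi(u)=E_{12}+\dots+E_{n-1,n}+uE_{n1}$, define one-dimensional
modules. Let $X$ and $Y$ be operators on $\CC^{\ell}$ with $YX=qXY$,
$X^{\ell}=1$ and $Y^{\ell}=c\ne0$. They generate $\End\CC^{\ell}$.
Inserting one of the blocks
\begin{equation}\label{elem}
\begin{pmatrix}X&Y\\0&X^{-1}\end{pmatrix},\qquad
\begin{pmatrix}X&0\\Y&X^{-1}\end{pmatrix}
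\end{equation}
in rows and columns $k,k+1$ of the identity matrix gives a module with
average $1+cE_{k,k+1}$ or $1+cE_{k+1,k}$. Since $\La$ is Euclidean, the
averages just listed generate $G$. Thus each $E\in G$ is the average of
a nonzero module; we write $W_E$ for any such module.

Let $H$ be the group of constant diagonal matrices $h$ with
$h^{\ell}=1$. By Lemma~\ref{lem:hw}, its elements are exactly the
irreducible modules with average $1$. The {\it class\/} of an
irreducible module $V$ is the set of modules $h\ot V\ot h'$ with
$h,h'\in H$.

\begin{lemma}\label{lem:act}
If $V$ is irreducible, then all composition factors of
$W_E\ot V\ot W_{E'}$ lie in one class $E\cdot V\cdot E'$, which depends
only on $E$, $E'$ and the class of $V$. This defines commuting left and
right actions of $G$ on the classes.
\end{lemma}

\begin{proof}
Let $V'$ be a composition factor of $W_E\ot V$. All composition factors
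of $W_{E^{-1}}\ot W_E$ belong to $H$, so some $h\ot V$ is a composition
factor of $W_{E^{-1}}\ot V'$. Let $W$ be any module with average $E$.
Every composition factor of $W\ot V$ then occurs in
$(W\ot h^{-1}\ot W_{E^{-1}})\ot V'$, and so has the form $h'\ot V'$.
The same argument works on the right. The rest follows from
associativity and exactness of the tensor product.
\end{proof}

Let $D=\diag(f_1,\dots,f_n)$, where $f_1\mid\dots\mid f_n$ are monic
polynomials with $f_n(0)\ne0$.

\begin{lemma}\label{lem:stab}
If $EDE'=D$ with $E,E'\in G$, then the pair $(E,E')$ fixes every class
with average $D$.
\end{lemma}

\begin{proof}
Such pairs correspond to the elements $E$ of the group
$\Gamma=G\cap DGD^{-1}$. A diagonal $E$ acts trivially, as we see by
taking tensor products of highest vectors.

Suppose that $E(s)$ is a family in $\Gamma\cap\SL_n(\La)$ depending
rationally on $s$. We claim that its action is the same at all points
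$s_0$ where it is defined. The preceding lemmas hold over an algebraic
closure of $\CC(s)$. There the composition factors of
$W_{E(s)}\ot L(\la)\ot W_{E'(s)}$ lie in one class, and they are defined
over $\CC$ by Lemma~\ref{lem:hw}. The two outer modules are defined
over a finite extension of $\CC(s)$. Choose in it a discrete valuation
ring over $s_0$. By the last claim of Lemma~\ref{lem:pbw}, both modules
contain invariant lattices over this ring. Their reductions have
averages $E(s_0)$ and $E'(s_0)$. The traces of the elements of $\Ac_m$
on the triple product are complex numbers, so reduction changes neither
these traces nor the composition factors. This proves the claim. The
family $1+s(E-1)$ now shows that unitriangular elements of $\Gamma$ act
trivially.

Take any $E\in\Gamma$. Multiplying it by a diagonal matrix and by a
generic constant upper unitriangular matrix, we may assume that
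$\det E=1$ and that the leading principal minors of $E$ are units
modulo $f_n$. Writing $E$ as a product of elementary matrices, we get
$E(s)\in\SL_n(\La[s])$ with $E(0)=1$ and $E(1)=E$. Gaussian elimination
modulo $f_n$ gives a lower unitriangular $F(s)$, rational in $s$ and
defined at $0$ and $1$, such that $F(s)E(s)$ is upper triangular modulo
$f_n$. This family lies in $\Gamma$. Hence $F(0)$ and $F(1)E$ act in
the same way. Since $F(0)$ and $F(1)$ are unitriangular elements of
$\Gamma$, the element $E$ acts trivially.
\end{proof}

A nonsingular matrix $Z$ over $\La$ has a Smith decomposition $Z=EDE'$
with $E,E'\in G$. The last three lemmas give the following.

\begin{thm}\label{thm:par}
The classes with average $Z$ are the classes $E\cdot L(\la)\cdot E'$,
where $\la_i$ are monic polynomials with $\av{\la_i}=f_i$. The tuple
$\la$, called the {\rm label\/} of the class, is unique and does not
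depend on the Smith decomposition.\qed
\end{thm}

Multiplying $T(u)$ by a scalar polynomial, or replacing $u$ by $su$,
has the same effect on the label, up to normalization. Note also that
$T(u)$ is invertible over $\CC(u)$ whenever the average is nonsingular.
Indeed, this is clear for the modules listed at the beginning of the
section, and the quantum determinant acts on $L(\la)$ by
$\prod_i\la_i(q^{2-2i}u)\ne0$.

\begin{lemma}\label{lem:prod}
Let $V$ and $V'$ be irreducible modules with labels $\ka$ and $\nu$,
whose averages have coprime determinants. Then for some $h\in H$ the
module $V\ot h\ot V'$ has a composition factor with label $\ka\nu$.
\end{lemma}

\begin{proof}
Write the averages as $E_1DE_2$ and $E_3D'E_4$ with $\det E_2E_3=1$.
The group $\SL_n(\La)$ maps onto $\SL_n(\La/(f))$ for any $f\ne0$, so
$E_2E_3=FF'$ with $F\equiv1$ modulo $\det D$ and $F'\equiv1$ modulo
$\det D'$. Moving $F$ through $D$ and $F'$ through $D'$, we may assume
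that $E_2E_3=1$. The module
\[
W_{E_1}\ot L(\ka)\ot W_{E_2}\ot W_{E_3}\ot L(\nu)\ot W_{E_4}
\]
then has a subquotient $W_{E_1}\ot L(\ka)\ot h\ot L(\nu)\ot W_{E_4}$,
and hence a composition factor with label $\ka\nu$. It also has a
filtration whose quotients are tensor products of modules in the
classes of $V$ and $V'$.
\end{proof}

Call $Z$ {\it regular of degree $d$\/} if it is a matrix polynomial of
degree $d$ whose constant term is invertible and upper triangular, and
whose leading coefficient is invertible and lower triangular. Then
$\sum_i\deg f_i=nd$. An irreducible module is {\it regular\/} if its
average is regular.

\begin{lemma}\label{lem:reg}
Let $V$ be a regular module of degree $d$. Generators with levels
outside $[0,nd]$ act by zero. The operators $t^{(0)}_{ii}$ and
$t^{(d)}_{ii}$ are invertible and have scalar $\ell$-th powers, the
products $c_i=t^{(0)}_{ii}t^{(d)}_{ii}$ are scalars, and
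$V\ot h\cong h\ot V$ for $h\in H$.
\end{lemma}

\begin{proof}
Among the generators acting nontrivially, let $t^{(r)}_{ia}$ have the
least or the greatest level. By Lemma~\ref{lem:pbw} it commutes with
all generators up to powers of $q$, so it is invertible. Its $\ell$-th
power is the coefficient of $z^r$ in $Z_{ia}$. Hence the extreme levels
are $0$ and $nd$, and the claim on the $\ell$-th powers follows. By
the same lemma, conjugation by $t^{(0)}_{jj}$ multiplies $t_{ia}(u)$ by
$q^{\de_{aj}-\de_{ij}}$, and conjugation by $t^{(d)}_{jj}$ multiplies
it by the inverse. This gives the other claims.
\end{proof}

Tensoring with $h$ multiplies $c_i$ by $h_i^2$. Suppose that the
diagonals of the two extreme coefficients of a regular matrix $Z$ are
mutually inverse. Then the class with average $Z$ and label $\la$
contains exactly one module with all $c_i=1$. We denote it by
$V(Z,\la)$. These modules are precisely the irreducible polynomial
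representations of $\U_q(\widehat\gl_n)$, with $L^+(u)=T(u)$.

\section{Tensor products of regular modules}\label{sec:tens}

\begin{lemma}\label{lem:const}
Regular modules with the same label have the same dimension.
\end{lemma}

\begin{proof}
We may assume $n\geqslant2$. Let $V$ be regular with average $Z$, and
let $W$ be the second module in \eqref{elem} with $k=1$, so that its
average is $E(c)=1+cE_{21}$. We first show that $W\ot V$ is
irreducible. The extreme coefficients of its $(1,1)$ entry are
$X\ot t^{(0)}_{11}$ and $X\ot t^{(d)}_{11}$, with product
$c_1X^2\ot1$. As $\ell$ is odd, the algebra generated by the action
contains $X\ot1$. The constant term of the $(2,1)$ entry is
$Y\ot t^{(0)}_{11}$, so it contains $Y\ot1$ as well. It therefore
contains $\End W\ot1$, and then also $1\ot\End V$. The same argument
applies to $V\ot W$.

For all but finitely many $c$ we have $E(c)Z=Z'E(c')$ with $Z'$ regular
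and
\[
c'=\frac{c\,Z_{11}(0)}{c\,Z_{12}(0)+Z_{22}(0)}\ne0.
\]
Let $V'$ have average $Z'$ and the same label as $V$, and let $W'$ be
the module \eqref{elem} with average $E(c')$. Then $W\ot V$ and
$V'\ot W'$ are irreducible and have the same average and label. Hence
$\dim V=\dim V'$. Exchanging the roles of $0$ and $\infty$ gives the
same conclusion for $E(c)=1+cE_{12}$. Conjugation by $\Pi$ preserves
regularity, so it also holds for the conjugates of these two
one-parameter subgroups by powers of $\Pi(z)$.

These subgroups generate $\SL_n(\La)$. Hence, for a sufficiently long
word in them, the product map to the connected algebraic group
$\SL_n(\La/(f_n))$ is dominant. Applying the above moves in succession,
we find a dense open set of elements $g$ of this group for which
$gZ\La^n=Z'\La^n$, where $Z'$ is the average of a regular module with
the label and the dimension of $V$.

Now let $V_1$ be another regular module with this label, and let $Z_1$
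be its average. Then $Z_1\La^n=g_0Z\La^n$ for some $g_0\in\SL_n(\La)$.
Two dense open sets meet, so we can move $Z$ and $Z_1$ to regular
matrices $Z'$ and $Z'_1$ with $Z'\La^n=Z'_1\La^n$. The matrix
$Z'^{-1}Z'_1\in G$ is finite and upper triangular at $0$, and finite
and lower triangular at $\infty$. It is therefore a constant diagonal
matrix, and tensoring with such a matrix preserves dimensions.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $V$ and $V'$ be regular modules, and let $V'_s$ be $V'$ with the
matrix $T'(su)$. Then $V\ot V'_s$ is irreducible for all but finitely
many $s$.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $V$. Take the coefficient of $u^r$ in
$T(u)T'(su)$, and divide it by $s^{r-d}$ if $r>d$. The resulting
matrices are polynomial in $s$. Their values at $s=0$ are the matrices
$T^{(k)}T'^{(0)}$ and $T^{(d)}T'^{(k)}$ with $k\geqslant0$. It suffices
to show that the algebra $B$ generated by the entries of these values
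is $\End(V\ot V')$.

Write $T^{(d)}=F\,\diag(a_i)$ and $T'^{(0)}=\diag(b_i)\,F'$, where $F$
and $F'$ are lower and upper unitriangular. Their product is in Gauss
form, so $B$ contains the entries of $F$ and $F'$ and the elements
$a_i\ot b_i$. Consequently it contains all $t^{(k)}_{ij}\ot b_j$.
Multiplying $t^{(0)}_{jj}\ot b_j$ by $a_j\ot b_j$, we get
$1\ot b_j^2\in B$ and hence $1\ot b_j\in B$. So $B$ contains
$\End V\ot1$, and then $1\ot\End V'$.
\end{proof}

\section{Reduction of the size}

For a matrix $Z$ of size $n\geqslant2$, let $Z^{\sharp}$ be the matrix
with entries $Z_{11}Z_{ij}-Z_{i1}Z_{1j}$, where
$2\leqslant i,j\leqslant n$. Fix invariant factors $f_1,\dots,f_n$ with
$\sum_i\deg f_i=nd$. Let $p(z)$ be any monic squarefree polynomial of
degree $d-\deg f_1$ which is coprime to $zf_n$.

\begin{lemma}\label{lem:mat}
There is a regular matrix $Z$ with these invariant factors such that
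$Z_{11}=f_1p$, the product $Z_{12}Z_{21}$ is coprime to $p$, and
$Z^{\sharp}$ is regular with invariant factors
$f_1f_2,\,f_1f_3\,p,\dots,f_1f_n\,p$.
\end{lemma}

\begin{proof}
Dividing by $f_1$, we may assume that $f_1=1$. By induction on $n$
there is a regular matrix $Y=[Y_{ij}]_{i,j=2}^n$ of degree $2d$ with
invariant factors $f_2,f_3p,\dots,f_np$ such that $Y_{22}$ is coprime
to $p$; for $n=2$ take $Y=f_2$. It has rank one at each zero of $p$.
Hence there are polynomials $Z_{1j}$ and $z^{-1}Z_{i1}$ of degree less
than $d$ with $Y_{ij}\equiv-Z_{i1}Z_{1j}$ modulo $p$. Put $Z_{11}=p$
and $Z_{ij}=(Y_{ij}+Z_{i1}Z_{1j})/p$. Then $Z$ is regular and
$Z^{\sharp}=Y$. Away from the zeros of $p$ it is equivalent to
$\diag(1,Y)$. At these zeros it is invertible, since
$\det Z=p^{2-n}\det Y$.
\end{proof}

Consider a module with average $Z$ such that $Z_{11}\det Z\ne0$, and
let $t'_{ij}(u)$ be the entries of $T(u)^{-1}$. The relation
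$T_2(v)^{-1}RT_1(u)=T_1(u)RT_2(v)^{-1}$ shows, for
$j,k,l\geqslant2$, that $t_{11}(u)$ commutes with $t'_{kl}(v)$ and that
\begin{equation}\label{inv}
(u-v)\,t'_{kl}(v)\,t_{1j}(u)\in
\CC[u,v]\,t_{11}(u)\,t'_{1l}(v)
+\sum_{a,b\geqslant2}\CC[u,v]\,t_{1a}(u)\,t'_{bl}(v).
\end{equation}
Let $Q(u)$ be the inverse of the matrix
$[t'_{kl}(u)]_{k,l\geqslant2}$; its entries are
$t_{ij}-t_{i1}t_{11}^{-1}t_{1j}$. Inversion reverses the order of the
factors in the defining relation, so $Q(u)$ satisfies \eqref{rtt}.
Since $t_{1j}(q^{-2}u)\,t_{11}(u)=q\,t_{11}(q^{-2}u)\,t_{1j}(u)$, the
matrix
\[
T^{\sharp}(u)=Q(q^{-2}u)\,t_{11}(u)
\]
has entries $t^{1i}_{1j}(u)$. It defines a module of size $n-1$ with
average $Z^{\sharp}$, and it commutes with $t_{11}(v)$. This is a case
of the quantum Sylvester theorem \cite[Section~3]{hm}.

In the next two lemmas $V$ is an irreducible module whose average is
the matrix of Lemma~\ref{lem:mat}. Let $B$ run over the
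$\ell^{\,\deg p}$ sets obtained by choosing one $\ell$-th root of each
zero of $p$. Put
\[
V_B=\{\xi\in V\mid t_{11}(\be)\,\xi=0\ \text{ for all }\be\in B\}.
\]

\begin{lemma}\label{lem:dec}
The subspaces $V_B$ are $T^{\sharp}$-stable, they have equal
dimensions, and $V$ is their direct sum. If $f_1=1$, then each $V_B$ is
irreducible under $T^{\sharp}$.
\end{lemma}

\begin{proof}
Let $b$ be a zero of $p$. It is a simple zero of $Z_{11}$, so every
eigenvalue of $t_{11}(u)$ vanishes at exactly one $\ell$-th root of
$b$. Also $\prod_{\be^{\ell}=b}t_{11}(\be)=0$. Hence $V$ is the direct
sum of the kernels of these $\ell$ operators, which gives the
decomposition.

For $\be\in B$ put $\be'=q^{-2}\be$, and let $B'$ be $B$ with $\be$
replaced by $\be'$. If $\xi\in V_B$, then \eqref{rtt} gives
\[
(\be-v)\,t_{11}(v)\,t_{1j}(\be)\,\xi
=(q^{-1}\be-qv)\,t_{1j}(\be)\,t_{11}(v)\,\xi,\qquad j\geqslant2.
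\]
Thus $t_{1j}(\be)$ maps $V_B$ to $V_{B'}$. Similarly, $t_{i1}(\be')$
maps $V_{B'}$ to $V_B$ for $i\geqslant2$. For $i=j=2$ these maps are
bijective, because the composition of $\ell$ successive maps is
$Z_{12}(\be^{\ell})\ne0$ or $Z_{21}(\be^{\ell})\ne0$. So the dimensions
are equal. We also have
\begin{equation}\label{cb}
t^{1i}_{1j}(\be)=-q\,t_{i1}(\be')\,t_{1j}(\be)\qquad\text{on }V_B.
\end{equation}

Now let $f_1=1$, so that $|B|=d$. On $V_B$ we have
$t_{11}(u)=t^{(d)}_{11}\prod_{\be\in B}(u-\be)$. By
Lemma~\ref{lem:reg}, the square and the $\ell$-th power of
$t^{(d)}_{11}$ are scalars on $V_B$, and hence so is $t_{11}(u)$.
Therefore a subspace $U\subset V_B$ is $T^{\sharp}$-stable if and only
if it is stable under all $t'_{kl}(v)$ with $k,l\geqslant2$. For
$i,j\geqslant2$ the polynomials $t_{1j}(u)$ and $u^{-1}t_{i1}(u)$ have
degree less than $d$. On $V_B$ they are recovered from their values at
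the points of $B$ by Lagrange interpolation.

Let $U\subset V_B$ be $T^{\sharp}$-stable, and put
$U'=\sum_{j\geqslant2}t_{1j}(\be)U$. Apply \eqref{inv} with $u=\be'$ to
$U$ and project to $V_{B'}$. The term containing $t_{11}(\be')$
disappears. By interpolation, each $t_{1a}(\be')$ is replaced by
$t_{1a}(\be)$ times a nonzero constant. Hence $U'$ is
$T^{\sharp}$-stable. By \eqref{cb} we have $t_{i1}(\be')U'\subset U$.
Taking $i=2$ gives $\dim U'\leqslant\dim U$, so $U'=t_{12}(\be)U$.

The operators $t_{12}(\be)$ commute, and $\ell$ successive shifts of
one root give a scalar. Thus repeated shifts of $U$ produce one
well-defined subspace in each summand of $V$. We have shown that the
sum of these subspaces is stable under $T^{\sharp}(u)$ and under the
first row and the first column of $T(u)$. By the formula for
$t^{1i}_{1j}(u)$, it is stable under all of $T(u)$. Hence $U=0$ or
$U=V_B$.
\end{proof}

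For a tuple $\ka$ of monic polynomials, let $\ka^-$ be the tuple of
monic multiples of the $\ka_i(q^{-2}u)$.

\begin{lemma}\label{lem:lab}
If $V$ has label $(1,\ka)$, then some $V_B$ has label $\ka^-\nu$, where
$\nu=(1,a,\dots,a)$ has $n-1$ entries and $\av a=p$.
\end{lemma}

\begin{proof}
The first row of $Z$ is unimodular. Completing it to an element of $G$
and using the Smith form in size $n-1$, we get $Z=FDE$ with $E,F\in G$,
where the first row of $F$ is $(1,0,\dots,0)$. Then $E_{11}=p$. The
matrix $E^{\sharp}$ has determinant $p^{n-2}\det E$ and, like
$Z^{\sharp}$, has rank one at the zeros of $p$. So its invariant
factors are $1,p,\dots,p$. Any composition factor $V'$ of $W_E$ under
$T^{\sharp}$ therefore has a label $\nu$ of the stated form.

Define $S(\cdot)$ using the blocks $\{1\}$ and $\{2,\dots,n\}$. For any
module $W$, the minors $t^{1i}_{ab}(u)$ with $a>1$ vanish on $S(W)$.
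Hence $S(W)\ot W'$ is $T^{\sharp}$-stable for any module $W'$, and
$T^{\sharp}$ acts on it as the product of the matrices $T^{\sharp}$ of
the two factors.

The matrix $F$ is a product of diagonal elements of $G$, matrices
$1+cE_{k+1,k}$, and matrices $1+cE_{k,k+1}$ with $k\geqslant2$. Take
for $W_F$ the corresponding tensor product of highest weight modules
and modules \eqref{elem}. Then $S(W_F)\ne0$, and its average under
$T^{\sharp}$ is invertible over $\La$. The highest vector of
$L(1,\ka)$ has weight $\ka(q^{-2}u)$ under $T^{\sharp}$. It follows
that $S(W_F\ot L(1,\ka))$ has a composition factor $V''$ with label
$\ka^-$. Choose $h$ for $V''$ and $V'$ by Lemma~\ref{lem:prod}. Under
$T^{\sharp}$, the module
\[
W_F\ot L(1,\ka)\ot\diag(1,h)\ot W_E
\]
has a composition factor with label $\ka^-\nu$. Under $T$, all its
composition factors lie in the class of $V$. So $V$ has a composition
factor under $T^{\sharp}$ with this label, and it is some $V_B$ by
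Lemma~\ref{lem:dec}.
\end{proof}

Let $\la$ be a label whose total degree is divisible by its length. By
Lemma~\ref{lem:mat} it is the label of a regular module $V$. Let
$e(\la)$ be the number \eqref{e}, and set
\[
\de(\la)=\ell^{-e(\la)}\dim V.
\]
This is well defined by Lemma~\ref{lem:const}. It does not change if
$\la$ is replaced by $\la^-$, or if all entries are multiplied by the
same polynomial. In Lemma~\ref{lem:mat}, the values of \eqref{e} for
$Z$ and $Z^{\sharp}$ differ by
$\frac n2\deg p-\frac{n-2}2\deg p=\deg p$. So Lemmas~\ref{lem:dec}
and~\ref{lem:lab} give, for every admissible $p$ and some $a$ with
$\av a=p$,
\begin{equation}\label{step}
\de(1,\ka)=\de\bigl(\ka^-\cdot(1,a,\dots,a)\bigr).
\end{equation}

\begin{thm}\label{thm:div}
The dimension of $V(Z,\la)$ is divisible by $\ell^{\,e(\la)}$. It
equals $\ell^{\,e(\la)}$ if $\la_1\mid\la_2\mid\dots\mid\la_n$. In
particular, this value is attained for every $Z$.
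\end{thm}

\begin{proof}
We use induction on $n$; irreducible modules of size $1$ are
one-dimensional. By Lemma~\ref{lem:const} we may compute $\de(\la)$
with the matrix of Lemma~\ref{lem:mat}. Then
$\dim V=\ell^{\,\deg p}\dim V_B$, and all composition factors of $V_B$
have the regular average $Z^{\sharp}$. This proves the divisibility. If
each entry of $\la$ divides the next, divide all entries by $\la_1$ and
apply \eqref{step}. The new label has the same property, so
$\de(\la)=1$. Such a label is obtained for any $Z$ by choosing one
$\ell$-th root of each zero of $f_n$.
\end{proof}

Note that the theorem applies to all labels if
$f_1=\dots=f_{n-1}=1$. Thus Tarasov's value $\ell^{\,dn(n-1)/2}$ holds
whenever $Z(z)$ has corank at most one at every point.

\section{Dimension formula}

Let $\la=(\la_1,\dots,\la_n)$ be a label of total degree $N=nd$, with
$d\geqslant1$. List the roots of $\la_1$, then those of $\la_2$, and so
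on, as $\gamma_1,\dots,\gamma_N$. This divides $\{1,\dots,N\}$ into
consecutive, possibly empty, intervals $I_1,\dots,I_n$. Put
\[
\al_r=q^{2(N-n+i-r)}\gamma_r\qquad\text{for }r\in I_i.
\]
Let $J$ be the sum of the matrix units $E_{r+1,r}$ such that $r$ and
$r+1$ lie in the same interval. We let $M(\la)$ be an irreducible
module of size $N$ with a highest vector of weight
$(u-\al_1,\dots,u-\al_N)$ and with average
\[
z\,(1+J)-\diag(\al_1^{\ell},\dots,\al_N^{\ell}).
\]
Such a module exists. Up to multiplication of $T(u)$ by a constant
diagonal matrix, it is an irreducible quotient of a baby Verma module
over $\U_q(\gl_N)$, that is, of a Verma module in which the $\ell$-th
powers of the lowering generators are given prescribed values.

\begin{lemma}\label{lem:verma}
The module $M(\la)$ has label $(1,\dots,1,\la_1,\dots,\la_n)$.
\end{lemma}

\begin{proof}
Suppose that an irreducible module $V$ has a highest vector of weight
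$\mu$ and a block diagonal average. Suppose also that the block in an
interval $I$, with last element $s$, has invariant factors
$1,\dots,1,f$. Choose $E$ and $E'$ which bring this block to Smith form
and equal the identity outside it. Build $W_E$ and $W_{E'}$ from
highest weight modules and modules \eqref{elem} with $k,k+1\in I$.

Define $S(\cdot)$ using the block $I$ and blocks of size one, and let
$T_I$ be the corresponding submatrix of $T$. In $S(V)$ take the
$T_I$-submodule generated by the highest vector. In each of the nonzero
spaces $S(W_E)$ and $S(W_{E'})$ take an irreducible $T_I$-submodule on
which the $t_{rr}(u)$ with $r\notin I$ are scalars. On the latter two
modules these scalars and the quantum determinant of $T_I$ are
monomials, since the averages are invertible.

The tensor product of the three submodules has a diagonal average under
$T_I$, so it contains a highest vector for $T_I$. This is a highest
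vector of $W_E\ot V\ot W_{E'}$. Up to monomial factors, its weight is
obtained from $\mu$ by replacing the entries in $I$ by $1,\dots,1,\ka$.
Comparison of the quantum determinants of $T_I$ shows that
\[
\ka(q^{-2s}u)\quad\text{and}\quad\prod_{r\in I}\mu_r(q^{-2r}u)
\]
agree up to a monomial. An irreducible quotient of the submodule
generated by this vector lies in the class $E\cdot V\cdot E'$ and has a
highest vector of the new weight.

Apply this to $M(\la)$ and each nonempty $I_i$ in turn. This is allowed
because the subdiagonal entries of these blocks are units of $\La$.
Then apply it to blocks $\diag(f_i,1)$ of size two until the average is
in Smith form. Let $\ka$ be the final entry of the weight in position
$s=N-n+i$. The roots of $\ka(q^{-2s}u)$ are the numbers
$q^{2r}\al_r=q^{2s}\gamma_r$ with $r\in I_i$. Hence $\ka$ equals
$\la_i$ up to a monomial.
\end{proof}

\begin{thm}\label{thm:main}
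For every irreducible polynomial representation $V(Z,\la)$ of
$\U_q(\widehat\gl_n)$ of degree $d\geqslant1$ we have
\[
\dim V(Z,\la)=\ell^{-N(N-n)/2}\,\dim M(\la),\qquad N=nd.
\]
\end{thm}

\begin{proof}
Put $m=N-n$, and write $(1^k,\la)$ for $\la$ preceded by $k$ entries
equal to $1$. We have $e(1^m,\la)=e(\la)+Nm/2$. The module $M(\la)$ is
regular, so by Lemma~\ref{lem:verma} we must prove that
$\de(1^m,\la)=\de(\la)$. We may assume that $m>0$.

Let $\la^{(k)}$ be the result of applying the operation
$\la\mapsto\la^-$ to $\la$ exactly $k$ times. We claim that for
$0\leqslant k\leqslant m$,
\begin{equation}\label{iter}
\de(1^m,\la)=\de\bigl((1^{m-k},\la^{(k)})\cdot(1,a_k,\dots,a_k)\bigr)
\end{equation}
for some monic polynomial $a_k$ of degree $k$. This is trivial for
$k=0$. For $k<m$ the label on the right begins with $1$, and has length
$N-k$ and total degree $(N-k)(k+1)$. Applying \eqref{step} with
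$\deg p=k+1$ and cancelling the common factor $a_k^-$ gives the claim
for $k+1$.

In the last step $p=\av{a_m}$ may be any monic squarefree polynomial of
degree $m$ whose zeros avoid a certain finite set. Fix a monic
squarefree $p_0$ of degree $m$ with $p_0(0)\ne0$. Since $n$ divides
$m$, there is a regular matrix $Z_0$ of size $n$ with invariant factors
$1,p_0,\dots,p_0$. Fix a regular module $V$ with label $\la^{(m)}$.
There are only finitely many irreducible modules $V'$ with average
$Z_0$. By Lemma~\ref{lem:gen} we can choose $s$ so that all modules
$V\ot V'_s$ are irreducible and the monic multiple $p$ of
$p_0(s^{\ell}z)$ is admissible in the last step. Use this $p$, and let
$\nu=(1,a_m,\dots,a_m)$.

One of the modules $V'_s$ has label $\nu$. By Lemmas~\ref{lem:prod}
and~\ref{lem:reg}, the regular module $V\ot V'_s$ has label
$\la^{(m)}\nu$. We have $e(\la^{(m)}\nu)=e(\la^{(m)})+e(\nu)$, and
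$\de(\nu)=1$ by Theorem~\ref{thm:div}. Hence
\[
\de(\la^{(m)}\nu)=\de(\la^{(m)})\,\de(\nu)=\de(\la).
\]
Together with \eqref{iter} for $k=m$, this proves the theorem.
\end{proof}

Irreducible polynomial representations of degree $0$ are
one-dimensional. So by Lemma~\ref{lem:pol}, the theorem accounts for
the dimensions of all finite-dimensional irreducible representations of
$\U_q(\widehat\gl_n)$.

\end{document}
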